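# The law of addition with Clifford randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sums of Hamiltonians on $n$ qubits whose eigenbases are rotated by random elements of the finite Clifford group. This group reproduces unitary averages only through third order. We prove that Zee's law of addition nevertheless gives the limiting density of energy levels, provided that no bounded continuous function of a summand retains a large non-identity Pauli coefficient. The condition is also necessary for two bounded, nondegenerate diagonal summands, and for two copies of one bounded matrix. Two layers of $T$ gates, whose number may diverge arbitrarily slowly, remove the condition altogether. One layer does not suffice, and neither does a bounded number of $T$ gates.

&nbsp;

In 1995 Zee [1] determined the large $N$ density of levels of
$$H=H_0+\varphi ,\tag{1}$$
where $H_0$ is a fixed diagonal matrix and $\varphi$ has a distribution proportional to $e^{-N\,\mathrm{tr}V(\varphi)}$. The Gaussian case was due to Pastur [2], and the quartic case to Brézin, Hikami and Zee [3]. Summing planar diagrams, Zee found that for any $V$ the functional inverse of the Green's function, his Blue's function, obeys
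$$B_{1+2}(z)=B_1(z)+B_2(z)-\frac1z .\tag{2}$$
The distribution defined by (2) is Voiculescu's free convolution $\mu_1\boxplus\mu_2$ of the two spectral distributions.

The randomness responsible for (2) lies in the eigenvectors: $\varphi=UAU^\dagger$, with $U$ Haar distributed on the unitary group. For such $U$ the law is a theorem [4,5], and under regularity assumptions it holds nearly down to the level spacing [6]. It survives when $U$ is built from a Fourier or Hadamard matrix together with independent diagonal entries or random signed permutations of all $N$ basis states [7,8]. It also survives for ensembles that reproduce Haar averages to growing order, the unitary designs [9]. Matrix product unitaries are studied in [10].

The Clifford group is the standard substitute for Haar measure in many-qubit systems. For $N=2^n$ its elements are circuits of $O(n^2)$ gates, and they can be simulated classically [11]. It is a design of order three [12] but not of order four [13], and its higher correlators of Pauli operators differ from the Haar values [14]. The law (2) can indeed fail. If $H_0=A=\sigma^z_1$, then $\varphi$ is a Pauli operator and $H$ has at most three distinct levels, whereas (2) predicts the arcsine density.

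Much work has gone into repairing the Clifford group by inserting non-Clifford gates. The results concern correlators of low order [15], designs for forward evolution [16], and correlators averaged over all Pauli operators [17]. The density of levels requires traces of every length in which $U$ and $U^\dagger$ alternate between prescribed matrices.

Here we bound all such traces by the largest Pauli coefficient of the matrices involved. This gives (2) for the Clifford group itself, under a deterministic condition which we show to be sharp. It also gives (2) for arbitrary matrices with the fewest possible layers of $T$ gates. To our knowledge these statements are new. In place of planar diagrams we use the self-dual codes that describe Clifford averages [18].

Let us fix the notation. Put $N=2^n$ and $\tau=\frac1N\mathrm{tr}$. We write $\|X\|$ for the operator norm and $\|X\|_2=\tau(X^\dagger X)^{1/2}$. Basis states are labelled by $x\in\mathbb F_2^n$. For $v=(s,z)\in\mathcal V=\mathbb F_2^{2n}$, let
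$$D_v|x\rangle=(-1)^{z\cdot x}|x+s\rangle ,$$
and let $W_v$ be the hermitean tensor product of Pauli matrices proportional to $D_v$. Then $W_uW_v=(-1)^{[u,v]}W_vW_u$, where $[\,,]$ is the symplectic form. Define
$$\hat X(v)=\tau(XW_v),\qquad h(X)=\max_{v\ne0}|\hat X(v)| .$$
We have $X=\sum_v\hat X(v)W_v$ and $\sum_v|\hat X(v)|^2=\|X\|_2^2$.

A Clifford unitary satisfies $UW_vU^\dagger=\pm W_{gv}$ for a symplectic map $g$. A random Clifford unitary will always mean a uniform one, modulo phases. By Witt's theorem, its $g$ sends a linearly independent tuple to a uniformly random linearly independent tuple with the same symplectic products.

Our Hamiltonian is
$$H=\sum_{i=1}^r\tilde A_i,\qquad \tilde A_i=U_iA_iU_i^\dagger ,\tag{3}$$
with $r$ fixed and $U_1,\dots,U_r$ independent random Clifford unitaries. Each $A_i$ is a deterministic hermitean matrix whose spectral distribution converges weakly, as $n\to\infty$, to a probability measure $\mu_i$. Conjugating by $U_1^\dagger$ shows that the first term may be left unrotated, as in (1).

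We say that *the law holds* if the spectral distribution of $H$ converges weakly in probability to $\mu_1\boxplus\dots\boxplus\mu_r$. We call $A_i$ *flat* if $h(f(A_i))\to0$ for every bounded continuous $f$. When $\|A_i\|$ is bounded, this is equivalent to $h(A_i^p)\to0$ for every $p\geq1$. Finally, let $T=\mathrm{diag}(1,e^{i\pi/4})$, and let $T_t$ apply $T$ to each of the first $t$ qubits.

We shall prove three statements.

> **(I)** If $A_1,\dots,A_r$ are flat, the law holds for (3).
>
> **(II)** Let $r=2$, with $\|A_1\|$ and $\|A_2\|$ bounded.
>
> (a) Suppose that $A_1$ and $A_2$ are diagonal and that neither $\mu_i$ is a point mass. Then the law holds if and only if both are flat. If they are not, even the averaged spectral distribution fails to converge to $\mu_1\boxplus\mu_2$.
>
> (b) If $A_1=A_2$, diagonal or not, the law holds if and only if $A_1$ is flat.
>
> **(III)** Let $U=C_1T_tC_2T_tC_3$, where the $C_i$ are independent random Clifford unitaries, $t\le n/2$ and $t\to\infty$. Then the law holds for $A_1+UA_2U^\dagger$ with no flatness assumption. This is false for every ensemble of unitaries of the form $CT_tC'$, and for every ensemble of $n$-qubit Clifford circuits with a bounded number of $T$ gates inserted.

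All three rest on one estimate. A *letter* of colour $i$ is a matrix $U_iXU_i^\dagger$ with $X$ deterministic, $\tau(X)=0$ and $\|X\|\le1$. An *alternating word* is a product of at least two letters in which neighbouring letters, including the last and the first, have different colours.

Take alternating words $w_1,\dots,w_m$ with $K$ letters in total, built from $X_1,\dots,X_K$. Declare any subset of the letters *exceptional*, and let $b_i$ be the number of exceptional letters of colour $i$. Let $\epsilon$ be the largest $h(X_j)$ among the other letters, or zero if there are none. We claim that
$$\Big|\,\mathbb E\prod_{a=1}^m\tau(w_a)\Big|\le C_K\Big(\epsilon+N^{-m+\frac12\sum_i(b_i-2)_+}\Big),\tag{4}$$
where $C_K$ depends only on $K$. Exceptional letters will be needed only for (II). The left side of (4) is at most one, so in the proof we may take $n$ large in terms of $K$.

We begin with the average over one Clifford unitary that acts on $k$ letters. Regard a matrix as the vector $\sum X(x,y)|x\rangle|y\rangle$, so that $X_1\otimes\dots\otimes X_k\in(\mathbb C^N)^{\otimes2k}$. The average of $\bigotimes_jUX_jU^\dagger$ is $\Pi(\bigotimes_jX_j)$, where $\Pi$ is the orthogonal projection onto the commutant of all the $U^{\otimes k}$.

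Let $\mathcal L_k$ be the set of $k$-dimensional subspaces $L\subset\mathbb F_2^k\oplus\mathbb F_2^k$ that contain the all-ones vector and whose elements $(x,y)$ have Hamming weights $|x|\equiv|y|\pmod 4$. Write $L^{(n)}=L\otimes\mathbb F_2^n$. Gross, Nezami and Walter [18] proved that for $n\ge k-1$ the unit vectors
$$e_L=N^{-k/2}\sum_{u\in L^{(n)}}|u\rangle,\qquad L\in\mathcal L_k,$$
form a basis of the commutant. Polarizing the weight condition shows that $L$ is self-orthogonal for the ordinary dot product. Its dimension then makes it self-dual.

The Gram matrix is $\Gamma_{LL'}=N^{-d}$, where $d=d(L,L')=k-\dim(L\cap L')$ is a metric. Let $M=|\mathcal L_k|$. By the triangle inequality, the $(L,L')$ entry of $(\Gamma-1)^p$ is at most $M^pN^{-\max(p,d)}$. For $N\ge2M$ the Neumann series therefore gives
$$|(\Gamma^{-1})_{LL'}|\le(k+2)M^kN^{-d}.$$
Let $P_L$ be the projection onto $e_L$. Since $P_{L'}P_L=N^{-d}|e_{L'}\rangle\langle e_L|$, we obtain
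$$\Pi=\sum_{L,L'}c_{LL'}P_{L'}P_L,\qquad |c_{LL'}|\le(k+2)M^k .\tag{5}$$

Let $\Lambda$ be the linear functional that sends $Y_1\otimes\dots\otimes Y_K$ to the product of the $m$ normalized traces, with $Y_j$ in place of the $j$th letter. Apply (5) to each colour that occurs. It is then enough to bound
$$\Theta(X_1,\dots,X_K)=\Lambda\Big(\big(\textstyle\bigotimes_iP_{L_i'}P_{L_i}\big)(X_1\otimes\dots\otimes X_K)\Big)$$
for arbitrary $L_i,L_i'$. We shall give three bounds on $\Theta$.

*The first bound uses operator norms.* Self-duality gives
$$P_L=\mathbb E_{s,z\in L^{(n)}}\bigotimes_{a=1}^{2k}D_{(s_a,z_a)} .\tag{6}$$
Indeed, the average over $z$ projects onto the basis vectors labelled by $L^{(n)}$, and the average over $s$ makes their amplitudes equal. Each operator in (6) multiplies every $X_j$ on the left and on the right by a unitary matrix. Thus $\Theta$ is an average of products of normalized traces, and for arbitrary matrices $Y_j$,
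$$|\Theta(Y_1,\dots,Y_K)|\le\prod_j\|Y_j\| .\tag{7}$$

*The second bound gains a Pauli coefficient.* Fix a colour and write $L=L_i$. For a set $J$ of letters of this colour, put
$$S_J=\{\sigma\in\mathbb F_2^k:\ (\sigma,\sigma)\in L,\ \mathrm{supp}\,\sigma\subset J\},$$
$$\delta(L)=\max_J\big(\dim S_J-\tfrac12|J|\big)\ge0 .$$
Call $J$ *dense* if $\dim S_J>|J|/2$. We claim that
$$|\Theta|\le h(X_{j_0})\quad\text{whenever } j_0 \text{ belongs to a minimal dense set.}\tag{8}$$

Let $J$ be such a set. The operators in (6) fix $e_L$. Among them are the conjugations $X_j\mapsto W_{p_j}X_jW_{p_j}$, $j\in J$, with $p\in S_J\otimes\mathcal V$. We may therefore average the $X_j$ over these conjugations without changing $\Theta$.

Expand $X_j$ in Pauli operators $W_{v_j}$ for $j\in J$. The conjugation multiplies a term by $(-1)^{\sum_j[p_j,v_j]}$. The average thus retains exactly the terms with $v\in R\otimes\mathcal V$, where $R=S_J^\perp\subset\mathbb F_2^J$. By (7),
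$$|\Theta|\le\sum_{v\in R\otimes\mathcal V}\ \prod_{j\in J}|\hat X_j(v_j)| .\tag{9}$$

Regard the coordinates $j\in J$ as linear forms on $R$. A subset $I\subset J$ of these forms has rank $|I|-\dim S_I$. By minimality, this rank is at least $|I|/2$ for every $I\subset J\setminus\{j_0\}$. The matroid partition theorem [19] says that a finite family of vectors splits into two independent families if every subfamily $I$ has rank at least $|I|/2$. Hence $J\setminus\{j_0\}$ is a disjoint union of independent sets $I_1$ and $I_2$.

Density of $J$ gives $|I_1|+|I_2|=|J|-1\ge2\dim R$, so both sets are bases. An element $v\in R\otimes\mathcal V$ is therefore determined by its components in $I_1$, and also by those in $I_2$. Bound the factor $j_0$ in (9) by $h(X_{j_0})$, and apply the Schwarz inequality to the products over $I_1$ and $I_2$. The result is at most $h(X_{j_0})\prod_{j\in I_1\cup I_2}\|X_j\|_2$, which proves (8).

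If $J=\{j\}$, the right side of (9) is $|\tau(X_j)|=0$. A dense set with two elements contains a dense singleton. Consequently, if $\Theta\ne0$, every dense set has at least three elements.

*The third bound gains powers of $N$.* We first show that
$$|\langle e_L,X_1\otimes\dots\otimes X_k\rangle|\le N^{\delta(L)}\prod_j\|X_j\|_2 .\tag{10}$$
For $u=(x,y)\in L$ write $u_j=(x_j,y_j)\in\mathbb F_2^2$. For probability distributions $f_j$ on $\mathbb F_2^2$, set
$$F(f)=\sum_{u\in L}\prod_jf_j(u_j)^{1/2}.$$
Let $f$ maximize $F$, with value $\beta$. By homogeneity, $F(f')\le\beta\prod_j(\sum f'_j)^{1/2}$ for all nonnegative functions $f'_j$. Applying this to the inner sum below gives
$$\beta^2=\sum_{w\in L}\sum_{u\in L}\prod_j\big[f_j(u_j)f_j(w_j+u_j)\big]^{1/2}\le\beta F(f*f).$$
So the convolutions $f_j*f_j$ also maximize $F$.

Under repeated self-convolution, the Fourier transform of $f_j$ converges to the indicator of the subgroup on which it has modulus one. There is therefore a maximizer with each $f_j$ uniform on a subspace $E_j\subset\mathbb F_2^2$. Put $E=\bigoplus_jE_j$ and $Z=L\cap E$. Then
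$$\log_2\beta=\dim Z-\tfrac12\dim E .$$

The only subspace of $\mathbb F_2^2$ on which the dot product is degenerate is $\{00,11\}$. Let $J$ be the set of $j$ for which $E_j$ is this subspace. The radical of $E$ is then $E_0=\bigoplus_{j\in J}E_j$. The image of $Z$ in the nondegenerate space $E/E_0$ is self-orthogonal, so its dimension is at most $(\dim E-|J|)/2$. Moreover $Z\cap E_0\cong S_J$. It follows that
$$\log_2\beta\le\dim S_J-\tfrac12|J|\le\delta(L).$$

Now use the inequality for $F$ on one qubit at a time, starting from the functions $|X_j|^2$. This gives
$$\sum_{u\in L^{(n)}}\prod_j|X_j(u_j)|\le\beta^n\prod_j\big(N^{1/2}\|X_j\|_2\big),$$
which proves (10).

Next, $N^m\Lambda(\bigotimes_ie_{L_i'})$ is a complete contraction of unit tensors, one for each colour. Because the words alternate, every index joins two different tensors. Contracting two tensors over all their shared indices is a matrix product, and the Hilbert–Schmidt norm is submultiplicative. Merging the tensors one at a time shows that the full contraction has modulus at most one. Together with (10) and $|\langle e_{L'},e_L\rangle|\le1$, this yields
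$$|\Theta|\le N^{-m+\sum_i\delta(L_i)} .\tag{11}$$

We can now finish the proof of (4). Suppose $|\Theta|>\epsilon$. By (8) and the remark after its proof, every minimal dense set consists of at least three letters, all exceptional.

Take any set $J$ of letters of colour $i$. Delete exceptional letters from it until at most two remain; this takes at most $(b_i-2)_+$ deletions. The resulting set contains no minimal dense set, so it is not dense. Each deletion lowers $\dim S_J$ by at most one, and hence lowers $\dim S_J-|J|/2$ by at most $1/2$. Therefore $\delta(L_i)\le\frac12(b_i-2)_+$, and (11) proves (4).

The passage from (4) to the law of addition is short. Assume first that the $A_i$ are bounded. Let $\tau_{\rm free}$ be the trace computed for free variables with the same spectral distributions as the $A_i$ at the given $n$. For a monomial $w$ in the $\tilde A_i$, put $\Delta(w)=\tau(w)-\tau_{\rm free}(w)$. This vanishes if only one colour occurs.

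Otherwise, rotate $w$ cyclically into an alternating product of powers $\tilde A_i^p$. Let $w^\circ$ be obtained by replacing each power by its traceless part. Up to a bounded factor, $w^\circ$ is an alternating word, and $\tau_{\rm free}(w^\circ)=0$ by the definition of freeness. Expanding $w^\circ$ gives
$$\Delta(w)=\tau(w^\circ)+\sum_{\deg w'<\deg w}c_{w'}\Delta(w'),\tag{12}$$
with bounded deterministic coefficients.

For flat $A_i$, apply (4) to $w^\circ$ and its adjoint, with no exceptional letters. We get $\mathbb E|\tau(w^\circ)|^2\to0$. By induction in (12), every $\Delta(w)$ tends to zero in mean square. Thus all moments of $H$ converge in probability to those of the free convolution, and the law holds.

In the unbounded case, clip the eigenvalues of each $A_i$ to $[-\lambda,\lambda]$. The clipped matrices are flat. Clipping changes $H$ by a matrix whose rank, divided by $N$, is uniformly small for large $\lambda$. This ratio bounds the change in the spectral distribution function. Since $\boxplus$ is weakly continuous [20], letting $\lambda\to\infty$ completes the proof of (I).

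A few examples show that flatness is common. Suppose first that $\|[A,\sigma]\|\to0$ uniformly over single-qubit Pauli matrices $\sigma$. Every $W_v$ with $v\ne0$ anticommutes with some such $\sigma$, so
$$h(e^{i\theta A})\le\tfrac12\max_\sigma\|[e^{i\theta A},\sigma]\|\le\tfrac12|\theta|\max_\sigma\|[A,\sigma]\|\to0 .$$
A bounded continuous function can be approximated on any interval by uniformly bounded trigonometric polynomials. Since $h\le\|\cdot\|_2$, it follows that $A$ is flat. This covers every spin Hamiltonian with bounded terms and a bounded number of terms per spin, divided by $\sqrt n$. When their spectral distributions converge, such Hamiltonians in random Clifford frames add according to (2).

Next take the two-level $H_0$ of [1]. If its signs are $(-1)^{x_1x_2+\dots+x_{n-1}x_n}$, with $n$ even, then all Fourier coefficients of the sign function have modulus $N^{-1/2}$, and $H_0$ is flat. If its signs are $(-1)^{x_1}$, it has the same limiting spectrum but is not flat. By (II), the law then fails for every bounded diagonal partner whose limit is not a point mass.

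We turn to the proof of (II), starting with one explicit correlator. Let $X$ and $Y$ be real, diagonal, traceless and bounded, and put $q(X)=\sum_v\hat X(v)^4$. Then
$$\mathbb E\,\tau\big((XUYU^\dagger)^4\big)=q(X)\|Y\|_2^4+q(Y)\|X\|_2^4-q(X)q(Y)+O(N^{-1}).\tag{13}$$

To see this, expand the four copies of $Y$ in operators $W_{(0,z_l)}$ with $z_l\ne0$. Invariance under $U\mapsto UW_p$ removes all terms except those with $z_1+\dots+z_4=0$. In a remaining term the four rotated Pauli operators multiply to the identity. Its trace is therefore
$$\mathbb E_a\ \xi(a)\,\xi(a+s_1)\,\xi(a+s_1+s_2)\,\xi(a+s_1+s_2+s_3),\tag{14}$$
where $\xi$ is the diagonal of $X$, $a$ is uniform in $\mathbb F_2^n$, and $s_l$ is the first component of $g(0,z_l)$.

The mean of (14) depends only on the linear relations among the $z_l$. For linearly independent $z_l$, the $s_l$ are within $O(N^{-1})$ in total variation of independent uniform vectors. Indeed, each successive image under $g$ is uniform on the symplectic complement of the preceding images, with their span removed. That complement projects onto all first components when the preceding $s_l$ are linearly independent, which by induction has probability $1-O(N^{-1})$.

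The possible relations are listed below. The weight of a pattern is the sum of $\prod_l\hat Y(0,z_l)$ over it.

| Relations | Weight | Mean of (14), up to $O(N^{-1})$ |
|---|---|---|
| $z_1=z_2=z_3=z_4$ | $q(Y)$ | $\Vert X\Vert_2^4$ |
| $z_1=z_3\ne z_2=z_4$ | $\Vert Y\Vert_2^4-q(Y)$ | $q(X)$ |
| $z_1=z_2\ne z_3=z_4$, or $z_1=z_4\ne z_2=z_3$ | $\Vert Y\Vert_2^4-q(Y)$ each | $0$ |
| $z_1,z_2,z_3$ independent | $O(1)$ | $0$ |

The last weight is bounded because all the weights add up to $\tau(Y^4)$. This proves (13). Since $h(X)^4\le q(X)\le\|X\|_2^4$, the right side of (13) is at least
$$\max\big(h(X)^4\|Y\|_2^4,\ h(Y)^4\|X\|_2^4\big)-O(N^{-1}).\tag{15}$$

Now suppose that $A_1$ and $A_2$ are not both flat. Let $j$ be the least exponent for which $h(A_1^j)+h(A_2^j)$ does not tend to zero. Pass to a subsequence on which this sum stays above a positive constant. In a word $w^\circ$, declare a letter exceptional if it comes from a power $p\ge j$. Then $\epsilon\to0$ in (4).

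For (IIa), consider a monomial $w$ of degree at most $4j+4$, with $k\geq1$ powers of each colour. There are three cases.

* If $k\le3$, the mean of $\tau(w^\circ)$ equals its Haar value [12], which tends to zero [4].
* If some $b_i\ge4$, the degree bound forces $w$ to be a cyclic rotation of $(\tilde A_1^j\tilde A_2)^4$ or of $(\tilde A_1\tilde A_2^j)^4$.
* Otherwise $k\ge4$ and $b_1,b_2\le3$. This requires $j\ge2$, since for $j=1$ all letters are exceptional. We cannot have $b_1=b_2=3$, because the degree would then be at least $6j+2>4j+4$. So (4) gives $|\mathbb E\tau(w^\circ)|\le C(\epsilon+N^{-1/2})\to0$.

By (12), $\mathbb E\Delta(w)\to0$ in all degrees below $4j+4$. In degree $4j+4$, the difference between the mean moment of $H$ and its free value is, up to $o(1)$, the sum of $\mathbb E\tau(w^\circ)$ over the monomials of the second case. By (15), each of these terms is at least $-O(N^{-1})$. Since both $\mu_i$ have positive variance, at least one is bounded below by a positive constant. The averaged spectral distribution has uniformly bounded support, so it cannot converge to $\mu_1\boxplus\mu_2$. With (I), this proves (IIa).

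For (IIb), let $X$ be the traceless part of $A_1^j$, and choose $u\ne0$, depending on $n$, with $|\hat X(u)|$ bounded below. Put $U=U_1^\dagger U_2$ and consider the random sign
$$\chi=\tau\big((W_uUW_uU^\dagger)^2\big)=(-1)^{[u,gu]} .$$
This is the trace of an alternating word with two letters of each colour. We declare all four exceptional.

Let $w$ be a two-colour monomial of degree at most $4j$ that is not a cyclic rotation of $(\tilde A_1^j\tilde A_2^j)^2$. Then $w^\circ$ has at most three exceptional letters. So (4) with $m=2$ gives $|\mathbb E\,\chi\,\tau(w^\circ)|\le C(\epsilon+N^{-1/2})\to0$. There are $2j$ excluded monomials, and (12) yields
$$\mathbb E\,\chi\,\big[\tau(H^{4j})-\tau_{\rm free}(H^{4j})\big]=2j\;\mathbb E\,\chi\,\tau\big((XUXU^\dagger)^2\big)+o(1).\tag{16}$$
Averaging over $U\mapsto UW_p$ leaves $\chi$ unchanged and turns the expectation on the right into
$$\sum_{v,v'\ne0}\hat X(v)^2\hat X(v')^2\ \mathbb E(-1)^{[u,gu]+[v',gv]} .$$

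The last mean is one for $v=v'=u$. It is $-1/(N^2-1)$ for $v=u\ne v'$. If $v\ne u$, condition on $gu$. Then $gv$ is uniform on the hyperplane $[gu,\cdot\,]=[u,v]$ with at most two points removed. The character $(-1)^{[v',\cdot\,]}$ sums to zero on this hyperplane unless $gu=v'$, an event of probability $1/(N^2-1)$. So this mean is $O(N^{-2})$ as well.

Thus (16) equals $2j\hat X(u)^4+o(1)$, which does not tend to zero. If the law held, the bounded quantity in square brackets would tend to zero in probability. This contradiction, with (I), proves (IIb).

We are now ready for arbitrary matrices. One layer of $T$ gates makes a Clifford-rotated matrix flat. More precisely, for any $X$, a random Clifford unitary $C$, and $t\le n/2$,
$$\mathbb E\,h\big(T_tCXC^\dagger T_t^\dagger\big)\le2\,(3/4)^{t/2}\|X\|_2 .\tag{17}$$
The same bound holds with $T_t$ and $T_t^\dagger$ exchanged.

To prove it, we may assume $\tau(X)=0$ and $\|X\|_2=1$. Put $Y=CXC^\dagger$, so that $|\hat Y(gv)|=|\hat X(v)|$. Split $v=(v',v'')$ into its parts on the first $t$ qubits and on the rest. Let $\omega(v)$ count the factors $\sigma^x$ and $\sigma^y$ in $W_{v'}$.

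Conjugation by $T^{\pm1}$ fixes $1$ and $\sigma^z$, and rotates $\sigma^x,\sigma^y$ through $45^\circ$. For fixed $v''$, conjugation by $T_t^{\pm1}$ therefore acts on the vector $(\hat Y(v',v''))_{v'}$ by an orthogonal matrix. The entries in column $v'$ have modulus at most $2^{-\omega(v)/2}$. Remove one largest component from this vector, and let $\rho(v'')$ be the squared length of what remains. Then
$$h(T_tYT_t^\dagger)\le\max_v2^{-\omega(v)/2}|\hat Y(v)|+\max_{v''}\rho(v'')^{1/2}.\tag{18}$$

For $v\ne0$ the vector $gv$ is uniform among nonzero vectors, so $\mathbb E\,2^{-\omega(gv)}\le(3/4)^t$. The first term in (18) thus has mean square at most $(3/4)^t$.

For the second term, we have
$$\rho(v'')^2\le\sum_{v_1'\ne v_2'}|\hat Y(v_1',v'')|^2\,|\hat Y(v_2',v'')|^2 .$$
The images under $g$ of two distinct vectors agree on the last $n-t$ qubits with probability $(4^t-1)/(4^n-1)$. Hence $\mathbb E\sum_{v''}\rho(v'')^2\le4^{t-n}$. The second term in (18) therefore has mean at most $2^{-(n-t)/2}\le(3/4)^{t/2}$, which proves (17).

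Now let $U=C_1T_tC_2T_tC_3$, and let $X_l,Y_l$ be any traceless matrices of norm at most one. In a trace of alternating factors $X_l$ and $UY_lU^\dagger$, absorb the outer parts of $U$ into the matrices
$$T_t^\dagger C_1^\dagger X_lC_1T_t\qquad\text{and}\qquad T_tC_3Y_lC_3^\dagger T_t^\dagger .$$
Condition on $C_1$ and $C_3$, apply (4) to the average over $C_2$, and then use (17). We obtain
$$\mathbb E\,\big|\tau(X_1UY_1U^\dagger\cdots X_kUY_kU^\dagger)\big|^2\le C'_k\,(3/4)^{t/2},\tag{19}$$
with $C'_k$ depending only on $k$. The induction in (12) and the clipping argument now give the law for arbitrary $A_1$ and $A_2$.

In particular, let $A_1=H_0$ be arbitrary, and let $A_2$ have the limiting spectrum of the ensemble $e^{-N\,\mathrm{tr}V}$. With $G_0$ and $G_2$ their limiting Green's functions, the density of levels of $H_0+UA_2U^\dagger$ is given by the equations of [1],
$$G(z)=G_0\big(z-\Sigma(z)\big)=G_2\big(\Sigma(z)+1/G(z)\big).$$

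It remains to show that neither resource in (III) can be reduced. Take $A_1=A_2=\sigma^z_1$ and $\varphi=UA_2U^\dagger$. The free convolution is the arcsine law, which has no atoms. A distribution with at most $\ell$ atoms has a distribution function at uniform distance at least $1/(2\ell)$ from it. It therefore suffices to bound the number of distinct levels of $H=A_1+\varphi$.

Suppose $U=CT_tC'$, with any $t\le n$. Conjugating a Pauli operator by $T_t$ gives, up to sign, a tensor product of the matrices $1$, $\sigma^z$ and $(\sigma^x\pm\sigma^y)/\sqrt2$. All of these are Clifford unitaries, so $\varphi$ is a hermitean Clifford unitary. Then $(A_1\varphi)^2=A_1(\varphi A_1\varphi)$ is, up to sign, a product of two Pauli operators, and $(A_1\varphi)^8=1$. Since $H^2=2+A_1\varphi+(A_1\varphi)^{-1}$, the levels of $H$ lie among the nine numbers $2\cos(\pi l/8)$, $0\le l\le8$.

Suppose instead that $U$ contains $t$ gates $T$ in any arrangement. Moving the Clifford gates to the right expresses $U$, up to a phase, as $\prod_{l=1}^te^{\pm i\pi W_{v_l}/8}$ times a Clifford unitary. Then $H$ lies in an algebra generated by $t+2$ Pauli operators. This algebra has dimension at most $2^{t+2}$, which bounds the number of distinct levels. The proof of (III) is complete.

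For two different non-diagonal matrices, flatness of both is sufficient but not necessary: a matrix that has already been rotated by a Haar unitary adds freely to any partner. We have not found an exact criterion in that generality. Our results also concern only the limiting density. Whether flatness gives the universal correlations between nearby levels remains open.

## Acknowledgement

The description of Clifford averages by codes is taken from [18]. Asymptotics of the inverse Gram matrix, related to (5), are developed in [21]. The existence of subgroup maximizers in the proof of (10) is Christ's theorem on finite Brascamp–Lieb inequalities [22], and the convolution argument used for it is due to K. Ball (see [23]). The Schwarz inequality over two bases follows the usual Fourier treatment of linear patterns in additive combinatorics. The obstruction for one layer rests on the fact that $T_t$ lies in the third level of the Clifford hierarchy; its consequences for Pauli correlators are discussed in [24].
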